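\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\setlist[enumerate]{label={\upshape(\roman*)}}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Fbar}{\overline{\F}_p}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
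\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\Hbar}{\overline{H}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Abelianizations of subgroups of arithmetic groups]{The largest abelianization of a finite index subgroup of an arithmetic group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Arithmetic groups, torsion in homology, $p$-adic analytic groups}
\subjclass[2020]{20H05, 20E18, 11F75}

\begin{abstract}
Let $\Gamma$ be an $S$-arithmetic subgroup of a simple algebraic group over a number field, and suppose that $\Gamma$ has the congruence subgroup property. The first homology group of a finite index subgroup of $\Gamma$ is finite, and its order is known to be bounded by some power of the index.

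In this article, we show that the correct exponent is $1$, and we determine the next term of the asymptotic expansion. For $\Gamma=\SL_n(\Z)$ with $n\geq 3$, the largest abelianization of a subgroup of index at most $x$ has order
\[
x\cdot\exp\Bigl(\Bigl(\frac{2\log n}{n^2-1}+o(1)\Bigr)\frac{\log x}{\log\log x}\Bigr).
\]
The growth is exactly linear if and only if the group has type $G_2$, $F_4$ or $E_8$. We also show that a linear bound characterizes the compact $p$-adic analytic groups with semisimple Lie algebra. When the Lie algebra is simple, we find the growth exponent of torsion in the homology of open subgroups in every degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a number field and let $\bG$ be a simply connected, absolutely almost simple algebraic group over $F$. Let $S$ be a finite set of places of $F$, containing the archimedean ones, such that $\prod_{v\in S}\bG(F_v)$ is not compact. Let $\Gamma\subset\bG(F)$ be an $S$-arithmetic subgroup. We study the function
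\[
\ab(\Gamma,x):=\sup\bigl\{\,|\Lambda^{\ab}| \;:\; \Lambda\subset\Gamma,\ [\Gamma:\Lambda]\leq x\,\bigr\},
\]
where $\Lambda^{\ab}=H_1(\Lambda,\Z)$ is the abelianization of the subgroup $\Lambda$. For general groups, this function has been considered in \cite{BLMM,Sabatini}.

The group $\Gamma$ is said to have the congruence subgroup property if the map from its profinite completion to its congruence completion has finite kernel. This holds, for instance, for $\SL_n(\Z)$ with $n\geq3$ and for $\Sp_{2g}(\Z)$ with $g\geq 2$ \cite{BMS}. The following theorem of Lubotzky and Martin gives a first bound in this setting.

\begin{theorem}[\cite{LM}]\label{thm:LM}
Let $R(x)$ be the number of irreducible complex representations of $\Gamma$ with finite image and dimension at most $x$. If $\Gamma$ has the congruence subgroup property, then $R(x)$ is bounded by a polynomial in $x$.
\end{theorem}

By Frobenius reciprocity, $\ab(\Gamma,x)\leq xR(x)$. Hence $\ab(\Gamma,x)$ is also bounded by a polynomial. Our aim is to find its true order of growth.

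\subsection{Growth of torsion in homology}
Bergeron and Venkatesh \cite{BV} conjectured that torsion in the homology of congruence subgroups grows subexponentially in the index, except in one degree for certain groups. For all finite index subgroups of $\SL_n(\Z)$, $n\geq 3$, subexponential growth was proved by Ab\'ert, Gelander and Nikolov \cite{AGN} in degree $1$, and by Ab\'ert, Bergeron, Fr\k{a}czyk and Gaboriau \cite{ABFG} in degrees up to $n-2$. Their methods apply to many other groups, but do not give polynomial bounds.

In degree $1$, estimates for $R(x)$ give explicit exponents. For $\SL_n(\Z)$, the work of Aizenbud and Avni \cite{AA} and of Budur \cite{Budur} gives $R(x)\ll x^{2+\varepsilon}$, and so $\ab(\Gamma,x)\ll x^{3+\varepsilon}$. In the other direction, the principal congruence subgroups show that $\ab(\Gamma,x)\gg x$. The inequality $\ab(\Gamma,x)\leq xR(x)$ cannot close this gap, because the growth exponent of $R(x)$ is always at least $1/15$ by a theorem of Larsen and Lubotzky \cite{LL}. For $p$-adic analytic groups, Nikolov \cite{Nikolov} proved that torsion in the abelianizations of open subgroups grows at most polynomially. To our knowledge, the optimal exponent had not been determined either for $\SL_n(\Z)$ or for $\SL_n(\Z_p)$ with $n\geq 3$.

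\subsection{Main results}
Let $z$ be the order of the centre of $\bG(\overline F)$, and put
\[
d:=\dim\bG,\qquad
d_0:=\begin{cases} d &\text{if $\bG$ is not of type $A_1$},\\ 2&\text{if $\bG$ is of type $A_1$.}\end{cases}
\]
The following theorem determines the growth of $\ab(\Gamma,x)$ to second order (see Theorem~\ref{thm:final}).

\begin{theorem}\label{thm:A}
Suppose $\Gamma$ has the congruence subgroup property. Then, as $x\to\infty$,
\[
\log\ab(\Gamma,x)=\log x+\Bigl(\frac{2\log z}{d_0}+o(1)\Bigr)\frac{\log x}{\log\log x}.
\]
Moreover, $\ab(\Gamma,x)\asymp x$ if and only if $z=1$, that is, if and only if $\bG$ has type $G_2$, $F_4$ or $E_8$.
\end{theorem}

In particular, $|H_1(\Lambda,\Z)|\ll_\varepsilon[\Gamma:\Lambda]^{1+\varepsilon}$ for every subgroup $\Lambda$ of finite index. The constant $2\log z/d_0$ equals $2\log n/(n^2-1)$ for $\SL_n(\Z)$, and it equals $\log 2$ for $\SL_2(\Z[1/\ell])$. The second term has the same form as the maximal order of the divisor function, and it arises in the same way: each prime dividing the level can contribute a bounded factor.

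The proof requires a bound at each individual prime. Here we can treat homology in all degrees. For a compact $p$-adic analytic group $G$, let $\tor_j(G,x)$ be the largest order of $H_j(U,\Z_p)_{\tors}$, as $U$ runs over the open subgroups of index at most $x$. We prove the following (see Propositions~\ref{prop:rational}, \ref{prop:simple} and~\ref{prop:semisimple}).

\begin{theorem}\label{thm:B}
Let $G$ be an infinite compact $p$-adic analytic group with Lie algebra $\fg$ over $\Q_p$, and let $j\geq1$.
\begin{enumerate}
\item There is a rational number $\delta_j\geq 0$ such that $\tor_j(G,x)\asymp x^{\delta_j}$.
\item If $\fg$ is simple, then $\delta_j=r_j/\dim\fg$, where $r_j$ is the rank of the Chevalley--Eilenberg differential $\bigwedge^{j+1}\fg\to\bigwedge^j\fg$. In particular, $\delta_1=1$ and $\delta_2=(\dim\fg-3)/2$.
\item The ratio $|U^{\ab}|/[G:U]$ is bounded over all open subgroups $U$ of $G$ if and only if $\fg$ is semisimple.
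\end{enumerate}
\end{theorem}

The constants in Theorem~\ref{thm:B} depend on $G$, so they cannot be multiplied over all primes. For all but finitely many primes, we find the asymptotically optimal constant (see Theorem~\ref{thm:large}).

\begin{theorem}\label{thm:C}
Let $v$ be a finite place of $F$ of sufficiently large residue characteristic, with residue field of order $q$. Let $H$ be an open subgroup of $G_v=\bG(\cO_v)$ such that $|H^{\ab}|>[G_v:H]$. Then
\[
|H^{\ab}|\leq z^2\bigl(1+O(q^{-1})\bigr)[G_v:H]\qquad\text{and}\qquad[G_v:H]\gg q^{d_0},
\]
with implied constants independent of $v$ and $H$.
\end{theorem}

\subsection{Strategy}
We treat a fixed prime and large primes by different arguments. Both rest on the fact that the bracket of a simple Lie algebra cannot be made small by a change of basis of determinant $1$.

At a fixed prime, we may replace an open subgroup by a uniform subgroup of bounded index. The integral Lazard isomorphism of Huber, Kings and Naumann \cite{HKN} then expresses the torsion in its homology through the minors of a Chevalley--Eilenberg differential. These minors are the coordinates of a tensor fixed by $\Aut(\fg)$. By a theorem of Kempf \cite{Kempf}, the tensor is semistable for $\SL(\fg)$, and an invariant polynomial bounds its norm from below.

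At large primes, we pass to the graded Lie algebra of the congruence filtration. This method was used for subgroup growth by Lubotzky and Shalev \cite{LS}, and by Ab\'ert, Nikolov and Szegedy \cite{ANS}, who bound the codimension of the bracket of two subspaces. We need a sharp inequality for a whole filtration $V_0\subset V_1\subset\cdots$ of $\fg$, namely
\[
\sum_{n\geq0}\codim\sum_{i+j=n}[V_i,V_j]\ \leq\ 2\sum_{i\geq0}\codim V_i .
\]
We prove it over $\C$ by averaging with the squared structure constants as weights. This is a moment map computation in the manner of Kempf and Ness \cite{KN}; compare \cite{Lauret}. Nori's theory \cite{Nori} supplies the term $V_0$ attached to an open subgroup. If the inequality is strict, we gain a factor of $p$, which absorbs all constants. If it is an equality, a theorem of Leger and Luks \cite{LegerLuks} describes the filtration when the rank is at least $2$, and we find that the image of a proper subgroup modulo $p$ is the product of a $p$-group and a central group. This is the source of the factor $z^2$.

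\subsection{Outline of the paper}
Section~\ref{sec:local} contains the proof of Theorem~\ref{thm:B}. In Section~\ref{sec:filtrations}, we prove the inequality for filtrations and study the case of equality. In Section~\ref{sec:large}, we attach a non-negative integer, the defect, to an open subgroup at a large prime. Section~\ref{sec:zero} treats the subgroups of defect zero and proves Theorem~\ref{thm:C}. The local estimates are combined in Section~\ref{sec:conclusion}.

\subsection{Notation}
For a profinite group $H$, we write $H'$ for the closure of the commutator subgroup and $H^{\ab}$ for $H/H'$. Homology of profinite groups is continuous, and $\ab(H,x)$ is defined using open subgroups. For an open subgroup $H$ of a profinite group $G$, we put
\[
\rho_G(H):=|H^{\ab}|/[G:H].
\]
We write $A\ll B$ if $A\leq CB$ for a constant $C$, and $A\asymp B$ if $A\ll B\ll A$.

We fix an embedding of $\bG$ in a general linear group and use it to define integral points. For a finite place $v$ of $F$, we let $\cO_v$ be the ring of integers of $F_v$, we let $q_v$ be the order of its residue field, and we put $G_v:=\bG(\cO_v)$.

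\section{Homology of open subgroups of \texorpdfstring{$p$}{p}-adic groups}\label{sec:local}

We begin with two elementary facts, valid for both abstract and profinite groups.

\begin{lemma}\label{lem:basic}
Let $G$ be a group.
\begin{enumerate}
\item If $G_0\subset G$ has finite index $a$, then $\ab(G,x)\leq a\cdot\ab(G_0,x)$ and $\ab(G_0,x)\leq\ab(G,ax)$.
\item If $N\subset G$ is normal and $H\subset G$ has finite index, then
\[
[G:H]=[N:H\cap N]\,[G/N:HN/N],\qquad |H^{\ab}|\leq|(H\cap N)^{\ab}|\,|(HN/N)^{\ab}|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the image of $(H\cap G_0)^{\ab}$ in $H^{\ab}$ has index at most $a$, and $[G_0:H\cap G_0]\leq[G:H]$. For (ii), use the exact sequence $(H\cap N)^{\ab}\to H^{\ab}\to(HN/N)^{\ab}\to 0$.
\end{proof}

For the rest of this section, $G$ is an infinite compact $p$-adic analytic group with Lie algebra $\fg$ of dimension $D$, and $j\geq1$ is fixed. Implied constants depend on $G$ and $j$. A lattice $L\subset\fg$ is called powerful if $[L,L]\subset pL$, or $[L,L]\subset4L$ when $p=2$. Fix an open normal uniform subgroup $G_0\subset G$ and let $L_0\subset\fg$ be its Lie lattice. We use the following facts.
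\begin{itemize}
\item The logarithm gives an index-preserving bijection between the open uniform subgroups of $G_0$ and the powerful lattices in $L_0$ \cite[Chapters 4 and 9]{DDMS}.
\item A pro-$p$ group of rank at most $D$ has a powerful open characteristic subgroup whose index is bounded in terms of $p$ and $D$. A finitely generated, torsion-free, powerful pro-$p$ group is uniform \cite[Theorems 3.10 and 4.5]{DDMS}.
\item If $U$ is uniform with Lie lattice $L$, then $H^*(U,\Z_p)\cong H^*(L,\Z_p)$ \cite[Theorems 3.1.1 and 3.3.3]{HKN}. By universal coefficients, it follows that $H_i(U,\Z_p)\cong H_i(L,\Z_p)$ for all $i$.
\end{itemize}

\begin{lemma}\label{lem:uniform}
For every open subgroup $U\subset G$, there is a powerful lattice $L\subset L_0$ with
\[
[L_0:L]\ll[G:U]\qquad\text{and}\qquad|H_j(U,\Z_p)_{\tors}|\ll|H_j(L,\Z_p)_{\tors}|.
\]
\end{lemma}

\begin{proof}
The group $U\cap G_0$ is torsion-free of rank at most $D$. It therefore contains a uniform subgroup $U_0$ which is normal and of bounded index in $U$. Let $L$ be the Lie lattice of $U_0$. Each $H_i(U_0,\Z_p)$ is a subquotient of $\bigwedge^iL$, so the Hochschild--Serre spectral sequence bounds the number of generators of $H_j(U,\Z_p)$. The kernel of the transfer $H_j(U,\Z_p)\to H_j(U_0,\Z_p)$ is killed by $[U:U_0]$, and hence has bounded order.
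\end{proof}

Let $\partial\colon\bigwedge^{j+1}\fg\to\bigwedge^j\fg$ be the Chevalley--Eilenberg differential, and let $r=r_j$ be its rank. Consider the non-zero vector
\[
w:=\textstyle\bigwedge^r\partial\ \in\ M:=\Hom\bigl(\bigwedge^r\bigwedge^{j+1}\fg,\ \bigwedge^r\bigwedge^j\fg\bigr).
\]
The group $\GL(\fg)$ acts on $M$, and a scalar $a$ acts as $a^{-r}$. Let $\|\cdot\|$ be the norm on $M$ defined by $L_0$. Suppose $L=gL_0$ is powerful. The torsion of $H_j(L,\Z_p)$ equals the torsion of the cokernel of $\partial\colon\bigwedge^{j+1}L\to\bigwedge^jL$. Its order is the inverse of the largest absolute value of an $r\times r$ minor of this map. Thus
\begin{equation}\label{eqn:minors}
|H_j(L,\Z_p)_{\tors}|=\|g^{-1}w\|^{-1},\qquad[L_0:L]=|\det g|_p^{-1}.
\end{equation}

\begin{proposition}\label{prop:rational}
There is a rational number $\delta_j\geq0$ with $\tor_j(G,x)\asymp x^{\delta_j}$.
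\end{proposition}

\begin{proof}
The set of $g\in\GL(\fg)$ such that $gL_0$ is a powerful sublattice of $L_0$ is semialgebraic. The image of a semialgebraic subset of $(\Q_p^\times)^2$ under the valuation map is definable in Presburger arithmetic \cite{Cluckers}. By \eqref{eqn:minors}, the function
\[
b(n):=\max\bigl\{\log_p|H_j(L,\Z_p)_{\tors}| \;:\; L\subset L_0\text{ powerful},\ [L_0:L]\leq p^n\bigr\}
\]
is therefore Presburger definable. Such a function is eventually affine, with rational coefficients, on each residue class modulo some integer. As $b$ is non-decreasing, the slopes agree, and $b(n)=\delta_jn+O(1)$. Lemma~\ref{lem:uniform} gives the upper bound for $\tor_j(G,x)$, and the uniform subgroups of $G_0$ give the lower bound.
\end{proof}

\begin{proposition}\label{prop:simple}
If $\fg$ is simple, then $\delta_j=r_j/D$.
\end{proposition}

\begin{proof}
Taking $g=p^m$ in \eqref{eqn:minors} shows that $\delta_j\geq r/D$.

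We claim that $w$ is semistable for $\SL(\fg)$. We may check this over $\overline{\Q}_p$. There, the simple ideals of $\fg$ are all isomorphic, so $\Aut(\fg)$ acts irreducibly on $\fg$. It also fixes $w$. After rescaling automorphisms, we see that the stabilizer in $\SL(\fg)$ of the line through $w$ acts irreducibly on $\fg$. By \cite[Theorem 3.4 and Corollary 3.5]{Kempf}, the stabilizer of the line through a non-zero unstable vector lies in a proper parabolic subgroup. This proves the claim.

Hence there is an $\SL(\fg)$-invariant homogeneous polynomial $P$ on $M$, of some degree $k>0$ and defined over $\Q_p$, with $P(w)\neq0$. For $g\in\GL(\fg)$, we obtain
\[
|\det g|_p^{rk/D}\,|P(w)|_p=|P(g^{-1}w)|_p\ll\|g^{-1}w\|^k.
\]
By \eqref{eqn:minors}, $|H_j(L,\Z_p)_{\tors}|\ll[L_0:L]^{r/D}$ for every powerful $L\subset L_0$.
\end{proof}

When $\fg$ is simple, $H_1(\fg)=H_2(\fg)=0$. Therefore $r_1=D$ and $r_2=\binom D2-D$, which gives the values of $\delta_1$ and $\delta_2$ in Theorem~\ref{thm:B}.

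\begin{proposition}\label{prop:semisimple}
The function $\rho_G$ is bounded on the open subgroups of $G$ if and only if $\fg$ is semisimple.
\end{proposition}

\begin{proof}
Suppose $\fg$ is simple. Then $U^{\ab}$ is finite for every open $U$. Its $p$-part is $H_1(U,\Z_p)$, and its prime-to-$p$ part has order at most $[G:G_0]$. So $\rho_G$ is bounded by Proposition~\ref{prop:simple}. If $\fg$ is semisimple, then $G$ has an open subgroup which is a product of groups with simple Lie algebras, and we apply Lemma~\ref{lem:basic}.

Now suppose the radical $\mathfrak r$ of $\fg$ is non-zero. Then $\fg/[\mathfrak r,\mathfrak r]=\fs\ltimes\fa$, where $\fs$ is semisimple or zero, and $\fa$ is abelian and non-zero. Some open subgroup of $G$ surjects onto a uniform group with Lie lattice of the form $L_\fs\ltimes L_\fa$. The powerful sublattice $p^mL_\fs\ltimes L_\fa$ has index $p^{m\dim\fs}$, and its derived lattice lies in $p^{2m}L_\fs\oplus p^mL_\fa$. Its abelianization therefore has order at least $p^{m(\dim\fs+\dim\fa)}$. Letting $m\to\infty$ shows that $\rho_G$ is unbounded.
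\end{proof}

\section{Brackets of filtrations}\label{sec:filtrations}

In this section, $\fg$ is a finite-dimensional Lie algebra over a field, with $[\fg,\fg]=\fg$.

\begin{definition}
A \emph{filtration} of $\fg$ is an increasing family of subspaces $V=(V_i)_{i\in\Z}$ with $V_i=0$ for $i<0$ and $V_i=\fg$ for large $i$. We define its degree, and a second filtration $[V,V]$, by
\[
\deg V:=\sum_{i\geq0}\codim V_i,\qquad[V,V]_n:=\sum_{i+j=n}[V_i,V_j].
\]
We say that $V$ is \emph{extremal} if $\deg[V,V]=2\deg V$.
\end{definition}

A basis $(e_a)$ of $\fg$ is adapted to $V$, with weights $f_a\in\Z_{\geq 0}$, if each $V_i$ is spanned by the $e_a$ with $f_a\leq i$. In that case $\deg V=\sum_af_a$.

\begin{proposition}\label{prop:inequality}
Let $\fg$ be a complex semisimple Lie algebra and let $V$ be a filtration of $\fg$.
\begin{enumerate}
\item We have $\deg[V,V]\leq2\deg V$.
\item If $V$ is extremal, then each $V_i$ is the sum of its intersections with the simple ideals of $\fg$.
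\item Suppose $V$ is extremal and $\fg$ is simple of rank at least $2$. Then there is an integer $m\geq0$ such that $\deg V=m\dim\fg$, such that $[V,V]_i=V_{i-m}$ for all $i$, and such that the Killing form vanishes on $V_{m-1}\times V_{m-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B$ be the Killing form and let $\theta$ be the conjugation with respect to a compact real form. Then $\langle x,y\rangle:=-B(x,\theta y)$ is a positive definite Hermitian form, and the adjoint of $\ad x$ is $-\ad\theta x$. Consequently, for every orthonormal basis $(e_b)$ and every $x\in\fg$,
\begin{equation}\label{eqn:HS}
\sum_b\|[x,e_b]\|^2=-B(x,\theta x)=\|x\|^2.
\end{equation}
Choose an orthonormal basis $(e_a)$ adapted to $V$, with weights $f_a$, and an orthonormal basis $(e'_c)$ adapted to $[V,V]$, with weights $f'_c$. Put
\[
\pi_{abc}:=|\langle[e_a,e_b],e'_c\rangle|^2.
\]
By \eqref{eqn:HS}, we have $\sum_{b,c}\pi_{abc}=1$ for each $a$, and $\sum_{a,c}\pi_{abc}=1$ for each $b$. The invariance of $B$ gives $\langle[e_a,e_b],e'_c\rangle=\langle e_a,[\theta e_b,e'_c]\rangle$. Since $(\theta e_b)$ is also an orthonormal basis, \eqref{eqn:HS} gives $\sum_{a,b}\pi_{abc}=1$ for each $c$.

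The bracket $[e_a,e_b]$ lies in $[V,V]_{f_a+f_b}$. Hence $\pi_{abc}\neq0$ implies $f'_c\leq f_a+f_b$, and
\[
\deg[V,V]=\sum_{a,b,c}\pi_{abc}f'_c\leq\sum_{a,b,c}\pi_{abc}(f_a+f_b)=2\deg V.
\]
This proves (i).

Suppose $V$ is extremal. Then $f'_c=f_a+f_b$ whenever $\pi_{abc}\neq0$. Define linear operators by $\Delta e_a=f_ae_a$ and $\Delta'e'_c=f'_ce'_c$. We obtain
\begin{equation}\label{eqn:qder}
\Delta'[x,y]=[\Delta x,y]+[x,\Delta y]\qquad\text{for all }x,y\in\fg.
\end{equation}
If $x$ and $y$ lie in different simple ideals, then the left side is zero and the two terms on the right lie in different simple ideals. So $[\Delta x,y]=0$. It follows that $\Delta$ preserves each simple ideal. As $V_i$ is a sum of eigenspaces of $\Delta$, this proves (ii).

An operator $\Delta$ satisfying \eqref{eqn:qder} for some $\Delta'$ is called a quasiderivation. Leger and Luks proved that every quasiderivation of a complex simple Lie algebra of rank at least $2$ is the sum of a scalar and an inner derivation \cite[Section 4]{LegerLuks}. In the situation of (iii), we may therefore write $\Delta=m+\ad h$, and \eqref{eqn:qder} gives $\Delta'=2m+\ad h$. Since $\ad h$ is not injective, $m$ is an eigenvalue of $\Delta$, and hence a non-negative integer. Taking the trace of $\Delta$ gives $\deg V=m\dim\fg$. The equality $\Delta'=\Delta+m$ gives $[V,V]_i=V_{i-m}$. Finally, $V_{m-1}$ is the sum of the eigenspaces of $\ad h$ with negative eigenvalue, and $B$ vanishes on this sum.
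\end{proof}

The weights of a filtration are unbounded, so the passage to characteristic $p$ needs a short argument.

\begin{corollary}\label{cor:modp}
Let $\fg_\Z$ be the Chevalley form of a complex semisimple Lie algebra. For all sufficiently large $p$, the assertions of Proposition~\ref{prop:inequality} hold for every filtration of $\fg_\Z\otimes\Fbar$.
\end{corollary}

\begin{proof}
Let $E=(E_0\subset\dots\subset E_D)$ be a complete flag in $\fg_\Z\otimes k$, where $k$ is an algebraically closed field and $D$ is the rank of $\fg_\Z$ as a $\Z$-module. Define the type of $E$ to consist of the following data. First, we record the dimensions of all the subspaces
\[
E_c+\fa+\sum_{(a,b)\in I}[E_a,E_b],
\]
where $0\leq c\leq D$, where $I\subset\{0,\dots,D\}^2$, and where $\fa$ is a sum, possibly empty, of ideals attached to components of the root system. Second, we record the set of $c$ such that the Killing form vanishes on $E_c\times E_c$.

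There are finitely many types, and each defines a constructible subset of the flag scheme over $\Z$. If such a subset has no point of characteristic $0$, then its image in $\operatorname{Spec}\Z$ is finite. Thus, for large $p$, every type that occurs over $\Fbar$ also occurs over $\C$.

Given a filtration $V$ over $\Fbar$, refine it to a complete flag $E$. Choose a complex flag $E^\circ$ of the same type, and put $V^\circ_i:=E^\circ_{\dim V_i}$. The hypotheses and conclusions of Proposition~\ref{prop:inequality} depend only on the type and on the numbers $\dim V_i$. Indeed, dimensions of intersections, and equalities between subspaces, can be read from dimensions of sums. So the assertions pass from $V^\circ$ to $V$.
\end{proof}

\section{Open subgroups at large primes}\label{sec:large}

In this section and the next, $v$ is a place of $F$ above a prime $p$ which is sufficiently large in terms of $F$ and $\bG$. Implied constants depend only on $F$ and $\bG$, with its fixed embedding.

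Put $G:=G_v$ and $q:=q_v=p^f$. We may assume that $v$ is unramified and that $\bG$ is semisimple and simply connected over $\cO_v$. Let $\cG$ be its restriction of scalars to $\Z_p$. This is a closed subgroup of $\GL_n$ with $n\ll1$, and we assume $p\geq2n$. We have $G=\cG(\Z_p)$. Put
\[
\Gbar:=\cG(\F_p)=\bG(\F_q),\qquad\fg:=\Lie(\cG_{\F_p}),\qquad\gamma_v:=q^d/|\Gbar|.
\]
Dimensions are taken over $\F_p$ unless we say otherwise, so that $\dim\fg=fd$. The following facts are standard for large $p$.
\begin{itemize}
\item The Lie algebra $\fg\otimes\Fbar$ is a sum of $f$ copies of a simple Chevalley algebra, permuted transitively by Frobenius. Its Killing form is non-degenerate. Since $f\leq[F:\Q]$, Corollary~\ref{cor:modp} applies to it.
\item The group $\Gbar$ is generated by its unipotent elements. The kernel of its adjoint action is central, of order dividing $z$. The order formula for $\Gbar$ gives $\gamma_v=1+O(q^{-2})$.
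\item Let $G(i)$ be the kernel of reduction modulo $p^i$. For $i\geq1$, the map $1+p^iX\mapsto X$ identifies $G(i)/G(i+1)$ with $\fg$. Under these identifications, commutators induce the bracket and $p$-th powers induce the identity. Moreover, $G(i)'=G(2i)$ and $G'=G$.
\end{itemize}

Let $H\subset G$ be an open subgroup, with image $\Hbar$ in $\Gbar$. For $i\geq1$, let $V_i$ and $W_i$ be the images in $\fg$ of $H\cap G(i)$ and $H'\cap G(i)$ respectively. Both sequences are increasing and eventually equal to $\fg$. For $i,j\geq1$ and $h\in\Hbar$, we have
\begin{equation}\label{eqn:graded}
[V_i,V_j]\subset W_{i+j},\qquad(\Ad h-1)V_i\subset W_i\subset V_i.
\end{equation}
Our goal is to define subspaces $V_0$ and $W_0$ which account for $\Hbar$ and $\Hbar'$.

For a unipotent $u\in\GL_n(\F_p)$, put $u^t:=\exp(t\log u)$. For a subgroup $X\subset\GL_n(\F_p)$, let $X^+$ be the subgroup generated by its unipotent elements. Let $\fn\subset\fg$ be the span of the $\log u$, and let $\bN\subset\cG_{\F_p}$ be the connected algebraic group generated by the one-parameter groups $t\mapsto u^t$, where in both cases $u$ runs over the unipotent elements of $\Hbar$. We need the following results of Nori.

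\begin{theorem}[{\cite[Theorems A, B and C]{Nori}}]\label{thm:nori}
If $p$ is sufficiently large in terms of $n$, then the following hold.
\begin{enumerate}
\item We have $\Lie\bN=\fn$ and $\bN(\F_p)^+=\Hbar^+$.
\item An algebraic subgroup of $\GL_n$ over $\Fbar$ which is generated by one-parameter groups $t\mapsto\exp(tX)$, with $X$ nilpotent, is determined among such subgroups by its Lie algebra.
\item There is an abelian subgroup $A\subset\Hbar$, of order prime to $p$, such that $[\Hbar:A\Hbar^+]$ is bounded in terms of $n$.
\end{enumerate}
\end{theorem}

We define
\[
W_0:=\sum_{h\in\Hbar}(\Ad h-1)\fn.
\]
This is an $\Hbar$-stable subspace of $\fn$.

\begin{lemma}\label{lem:nested}
We have $\fn\subset V_1$ and $W_0\subset W_1$.
\end{lemma}

\begin{proof}
The first inclusion is a classical computation. Let $1+X\in H$ lift a unipotent $u\in\Hbar$. Then $X^n\equiv0$ modulo $p$, so $X^p\equiv0$ modulo $p^2$. Since $\binom pi\equiv(-1)^{i-1}p/i$ modulo $p^2$ for $0<i<p$, we obtain
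\[
(1+X)^p\equiv1+p\log u\pmod{p^2}.
\]
Thus $\log u\in V_1$. The second inclusion follows from the first and \eqref{eqn:graded}.
\end{proof}

\begin{lemma}\label{lem:derived}
We have $|\Hbar'|\gg p^{\dim W_0}$.
\end{lemma}

\begin{proof}
Put $k:=\dim W_0$. Choose $h_i\in\Hbar$ and unipotent $u_i\in\Hbar$ such that the vectors $(\Ad h_i-1)\log u_i$, for $1\leq i\leq k$, form a basis of $W_0$. The map
\[
\Phi(t_1,\dots,t_k):=\prod_{i=1}^kh_iu_i^{t_i}h_i^{-1}u_i^{-t_i}
\]
is polynomial of bounded degree, sends $\F_p^k$ into $\Hbar'$, and has injective differential at $0$. Composing with a suitable linear projection gives a polynomial map $\Psi\colon\F_p^k\to\F_p^k$ whose Jacobian determinant is a non-zero polynomial of bounded degree. For large $p$, this determinant is non-zero at $p^k/2$ or more points. Such points are isolated in their fibres, so B\'ezout's theorem bounds the number of them in each fibre of $\Psi$. Hence $|\Phi(\F_p^k)|\gg p^k$.
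\end{proof}

\begin{lemma}\label{lem:envelope}
There is a Lie subalgebra $V_0\subset\fg$ such that
\[
|\Hbar|\ll p^{\dim V_0}\qquad\text{and}\qquad[V_0,V_i]\subset W_i\quad\text{for all }i\geq0.
\]
\end{lemma}

\begin{proof}
Let $A$ be as in Theorem~\ref{thm:nori}. Its action on $\fg\otimes\Fbar$ is diagonalizable. Consider the group of $g\in\cG(\Fbar)$ such that $\Ad g$ acts by a scalar on each eigenspace of $A$, and trivially on the fixed space of $A$. This group contains $A$ and is defined over $\F_p$. It is cut out by linear equations in the entries of $\Ad g$, so its number of connected components is bounded. Its image under $\Ad$ is diagonalizable, so its identity component $\bD$ is a torus.

Every $A$-stable subspace of $\fg\otimes\Fbar$ is $\bD$-stable. If $A$ acts trivially on a quotient of two such subspaces, then so does $\bD$. In particular, $\bD$ stabilizes $\fn$, and so it normalizes $\bN$ by Theorem~\ref{thm:nori}(ii). Let $\bH:=\bD\bN$, a smooth connected group over $\F_p$, and put $V_0:=\Lie\bH$. The subgroup $(A\cap\bD)\Hbar^+$ has bounded index in $\Hbar$ and lies in $\bH(\F_p)$. Since $|\bH(\F_p)|\leq(p+1)^{\dim\bH}$, we get $|\Hbar|\ll p^{\dim V_0}$.

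The group $\Hbar$ acts trivially on $\fn/W_0$ and on $V_i/W_i$ for $i\geq1$. Hence so does $\bD$. If $u\in\Hbar$ is unipotent, then $\Ad u^t$ is a polynomial in $t$ of degree less than $p$. It acts trivially on these quotients for all $t\in\F_p$, and therefore for all $t\in\Fbar$. So $\bH$ acts trivially on them. Differentiating, we find that $[V_0,\fn]\subset W_0$, and that $[V_0,V_i]\subset W_i$ for $i\geq1$.

It remains to treat $[V_0,V_0]$. Let $\mathbf T$ be a maximal torus of $\bH$, with Lie algebra $\ft$. The quotient $\bH/\bN$ is a torus with Lie algebra $V_0/\fn$. The $\mathbf T$-invariants of $V_0$ surject onto $V_0/\fn$. These invariants form the Lie algebra of the centralizer of $\mathbf T$ in $\bH$, which is the product of $\mathbf T$ and a unipotent group. The unipotent factor maps trivially to $\bH/\bN$. Therefore $V_0=\ft+\fn$, and $[V_0,V_0]=[V_0,\fn]\subset W_0$.
\end{proof}

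Fix such a subalgebra $V_0$. It need not be contained in $V_1$. By Lemma~\ref{lem:nested}, the subspaces $W_i$, for $i\geq0$, form a filtration $W$.

\begin{definition}
The \emph{defect} of $H$, relative to the choice of $V_0$, is the integer
\[
e(H):=2\sum_{i\geq0}\codim V_i-\deg W.
\]
\end{definition}

\begin{proposition}\label{prop:defect}
We have $e(H)\geq0$ and
\begin{equation}\label{eqn:rho}
\rho_G(H)=p^{-e(H)}\,\gamma_v\,\Bigl(\frac{|\Hbar|}{p^{\dim V_0}}\Bigr)^2\,\frac{p^{\dim W_0}}{|\Hbar'|}.
\end{equation}
If $e(H)>0$, then $\rho_G(H)\leq1$. If $e(H)=0$, then the $V_i$ form an extremal filtration $V$, and $W=[V,V]$.
\end{proposition}

\begin{proof}
Define a filtration by $\widetilde V_i:=V_0+V_i$ for $i\geq0$. By \eqref{eqn:graded} and Lemma~\ref{lem:envelope},
\[
[\widetilde V_i,\widetilde V_j]\subset W_0+W_i+W_j+W_{i+j}=W_{i+j}.
\]
Corollary~\ref{cor:modp} now gives
\[
\deg W\leq\deg[\widetilde V,\widetilde V]\leq2\deg\widetilde V\leq2\sum_{i\geq0}\codim V_i.
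\]
Thus $e(H)\geq0$. If $e(H)=0$, then all three inequalities are equalities, which is the last assertion.

Next, we have $\rho_G(H)=[G:H']/[G:H]^2$, where
\begin{equation}\label{eqn:index}
[G:H]=[\Gbar:\Hbar]\prod_{i\geq1}p^{\codim V_i},\qquad[G:H']=[\Gbar:\Hbar']\prod_{i\geq1}p^{\codim W_i}.
\end{equation}
Since $\sum_{i\geq1}(\codim W_i-2\codim V_i)=-e(H)+fd+\dim W_0-2\dim V_0$, this gives \eqref{eqn:rho}. By Lemmas~\ref{lem:derived} and~\ref{lem:envelope}, $\rho_G(H)\ll p^{-e(H)}$. As $p$ is large, $\rho_G(H)\leq1$ whenever $e(H)\geq1$.
\end{proof}

\section{Subgroups of defect zero}\label{sec:zero}

We keep the notation of Section~\ref{sec:large} and assume that $e(H)=0$. Two situations will occur in every type.

\begin{lemma}\label{lem:twocases}
\leavevmode
\begin{enumerate}
\item If $V_0=\fg$, then $H=G$ and $\rho_G(H)=1$.
\item If every element of $\Hbar$ of order prime to $p$ is central in $\Gbar$, then $\Hbar$ is the product of a central group and a $p$-group, and $\rho_G(H)\leq z^2\gamma_v$.
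\end{enumerate}
\end{lemma}

\begin{proof}
In (i), we have $\fg=[V_0,V_0]\subset W_0\subset\fn$. By Theorem~\ref{thm:nori}, $\bN=\cG_{\F_p}$ and $\Hbar\supset\Gbar^+=\Gbar$. By Lemma~\ref{lem:nested}, $V_1=\fg$. So $H=G$.

In (ii), the quotient of $\Hbar$ by its intersection with the centre of $\Gbar$ is a $p$-group. Hence $\Hbar=Z\times P$, where $|Z|\leq z$ and $P$ is a $p$-group. The orders of $P$ and of $\Hbar'=P'$ are powers of $p$. For large $p$, the estimates of Lemmas~\ref{lem:derived} and~\ref{lem:envelope} therefore improve to $|\Hbar'|\geq p^{\dim W_0}$ and $|P|\leq p^{\dim V_0}$. Now apply \eqref{eqn:rho}.
\end{proof}

\subsection{Case 1: \texorpdfstring{$\bG$}{G} is not of type \texorpdfstring{$A_1$}{A1}}

\begin{proposition}\label{prop:higher}
Suppose $\bG$ is not of type $A_1$, that $e(H)=0$ and that $H\neq G$. Then $\rho_G(H)\leq z^2\gamma_v$ and $[G:H]\gg q^d$.
\end{proposition}

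\begin{proof}
By Corollary~\ref{cor:modp}, the filtration $V\otimes\Fbar$ is a sum of filtrations of the $f$ simple ideals. Each of these satisfies the inequality of Proposition~\ref{prop:inequality}(i), so each is extremal. They are permuted transitively by Frobenius, and hence have the same degree. Therefore Proposition~\ref{prop:inequality}(iii) holds for all of them with the same integer $m$. We conclude that $\deg V=mfd$, that $W_i=V_{i-m}$, and that the Killing form vanishes on $V_{m-1}\times V_{m-1}$.

If $m=0$, then $V_0=\fg$, which is excluded by Lemma~\ref{lem:twocases}(i). So $m\geq1$. By \eqref{eqn:index} and Lemma~\ref{lem:envelope}, $[G:H]\gg p^{\deg V}\geq q^d$.

Let $s\in\Hbar$ have order prime to $p$. For $i\geq1$, \eqref{eqn:graded} gives $(\Ad s-1)V_i\subset W_i\subset V_{i-1}$. So some positive power of $\Ad s-1$ has image in $V_0$. As $\Ad s$ is semisimple, $(\Ad s-1)\fg\subset V_0\subset V_{m-1}$. On the other hand, $\fg$ is the orthogonal direct sum of $(\Ad s-1)\fg$ and the fixed space of $s$, so the Killing form is non-degenerate on $(\Ad s-1)\fg$. It follows that $\Ad s=1$, and $s$ is central. Lemma~\ref{lem:twocases}(ii) completes the proof.
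\end{proof}

\subsection{Case 2: \texorpdfstring{$\bG$}{G} is of type \texorpdfstring{$A_1$}{A1}}
Here $\Gbar=\SL_2(\F_q)$ and $\fg=\mathfrak{sl}_2(\F_q)$. We have $z=2$ and $\gamma_v=(1-q^{-2})^{-1}$.

\begin{proposition}\label{prop:A1}
Suppose $\bG$ is of type $A_1$, that $e(H)=0$ and that $\rho_G(H)>1$. Then $\rho_G(H)\leq4(1+q^{-1})^2\gamma_v$ and $[G:H]\geq q(q-1)/2$.
\end{proposition}

\begin{proof}
If every element of $\Hbar$ of order prime to $p$ is central, then Lemma~\ref{lem:twocases}(ii) gives $|\Hbar|\leq2q$ and $\rho_G(H)\leq4\gamma_v$, which suffices. So let $s\in\Hbar$ be a non-central element of order prime to $p$.

By Corollary~\ref{cor:modp}, each $V_i\otimes\Fbar$ is stable under the idempotents of $\F_q\otimes\Fbar$. Thus each $V_i$ is an $\F_q$-subspace, and we work over $\F_q$ for the rest of the proof. Take a basis adapted to $V$, with weights $f_0,f_1,f_2$, and put $\delta:=f_0+f_1+f_2$. The three brackets of pairs of basis vectors form, up to scalars, the dual basis for the Killing form. They are a basis adapted to $W=[V,V]$, with weights $\delta-f_a$. Therefore $V_i=(W_{\delta-i-1})^\perp$ for all $i$. In particular, $V_0$ is stable under $\Hbar$, as are the other $V_i$.

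Write $\fg=\ft\oplus\fm$, where $\ft$ is the line fixed by $s$ and $\fm=(\Ad s-1)\fg$. We may now choose the adapted basis with $e_0\in\ft$, with $e_1,e_2\in\fm$, and with $f_1\leq f_2$. For $i=\max(f_2,1)$, \eqref{eqn:graded} gives $\fm=(\Ad s-1)\fm\subset W_i$. The vector $[e_0,e_2]\in\fm$ has weight $f_0+f_2$ in $W$, so
\[
f_0+f_2\leq\max(f_2,1).
\]
Hence $f_0=0$ or $f_2=0$. If $f_2=0$, then the subalgebra $V_0$ contains $\fm$, and so equals $\fg$. In either case $\ft\subset V_0$. By Lemma~\ref{lem:twocases}(i), $V_0\neq\fg$.

Suppose $V_0$ is a plane. Then $W_0=[V_0,V_0]$ is a nilpotent line, and it is stable under $\Hbar$. So $\Hbar$ lies in a Borel subgroup, $|\Hbar|\leq q(q-1)$, and $\Hbar'$ is a $p$-group. Lemma~\ref{lem:derived} gives $|\Hbar'|\geq q$. By \eqref{eqn:rho}, $\rho_G(H)\leq(1-q^{-1})^2\gamma_v<1$, contrary to our assumption.

Therefore $V_0=\ft$ and $W_0=0$. The group $\Hbar$ normalizes the Cartan subalgebra $\ft$, so $|\Hbar|\leq2(q+1)$. The two bounds follow from \eqref{eqn:rho} and \eqref{eqn:index}.
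\end{proof}

Propositions~\ref{prop:defect}, \ref{prop:higher} and~\ref{prop:A1} together prove the following.

\begin{theorem}\label{thm:large}
Let $v$ have sufficiently large residue characteristic, and let $H\subset G_v$ be an open subgroup with $\rho_{G_v}(H)>1$. Then
\[
[G_v:H]\gg q_v^{d_0}\qquad\text{and}\qquad\rho_{G_v}(H)\leq z^2\bigl(1+O(q_v^{-1})\bigr).
\]
If $\bG$ is not of type $A_1$, then $O(q_v^{-1})$ can be replaced by $O(q_v^{-2})$.
\end{theorem}

\section{Conclusion}\label{sec:conclusion}

We first treat the profinite group $K:=\prod_{v\notin S}G_v$. No hypothesis on the congruence kernel is needed for this.

\begin{theorem}\label{thm:adelic}
As $x\to\infty$,
\[
\log\ab(K,x)=\log x+\Bigl(\frac{2\log z}{d_0}+o(1)\Bigr)\frac{\log x}{\log\log x}.
\]
If $z=1$, then $\ab(K,x)\asymp x$.
\end{theorem}

\begin{proof}
We start with the upper bound. Let $H\subset K$ be open of index at most $x$. Then $H$ contains the product of all but finitely many of the $G_v$, and we may choose this product to have trivial abelianization. Applying Lemma~\ref{lem:basic}(ii) to the remaining factors one at a time, we obtain open subgroups $H_v\subset G_v$, almost all equal to $G_v$, with
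\[
[K:H]=\prod_v[G_v:H_v],\qquad\rho_K(H)\leq\prod_v\rho_{G_v}(H_v).
\]
Theorem~\ref{thm:large} applies to all but finitely many places. By Proposition~\ref{prop:semisimple}, the excluded places contribute a bounded factor to the second product. Among the other places, let $v_1,\dots,v_t$ be those with $\rho_{G_v}(H_v)>1$, ordered by increasing norm. At most $[F:\Q]$ places lie above each prime, so $q_{v_i}\geq i/[F:\Q]$. Theorem~\ref{thm:large} gives
\[
\log x\geq d_0\log t!-O(t),\qquad\log\rho_K(H)\leq2t\log z+O(\log(t+2)).
\]
The first inequality implies $t\leq(1+o(1))\log x/(d_0\log\log x)$. The second then gives the required upper bound. If $z=1$, then $\bG$ is not of type $A_1$, and
\[
\rho_K(H)\ll\prod_v\bigl(1+O(q_v^{-2})\bigr)\ll1.
\]

We turn to the lower bound. Fix one place $v\notin S$ of large residue characteristic. The subgroup $G_v(i)$ has index $\asymp q_v^{id}$ and abelianization of order $q_v^{id}$. So $\ab(K,x)\gg x$, which finishes the case $z=1$.

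In general, choose a finite Galois extension of $\Q$ that contains $F$ and the $z$-th roots of unity, and over which $\bG$ splits. Let $p_1<p_2<\cdots$ be the sufficiently large primes which split completely in it. By the Chebotarev density theorem, $\log p_i\sim\log i$. For each $i$, choose a place $v_i\notin S$ above $p_i$. The centre $Z_i$ of $G_{v_i}$ has order $z$. We define a pro-$p_i$ subgroup $P_i\subset G_{v_i}$ as follows.
\begin{itemize}
\item If $\bG$ is not of type $A_1$, put $P_i:=G_{v_i}(1)$. Its index is $|\bG(\F_{p_i})|$, and its abelianization has order $p_i^d$.
\item If $\bG$ is of type $A_1$, let $P_i\subset\SL_2(\Z_{p_i})$ consist of the matrices which are upper unipotent modulo $p_i$. Its index is $p_i^2-1$, and the map $\left(\begin{smallmatrix}a&b\\c&a'\end{smallmatrix}\right)\mapsto(b,c/p_i)$ is a homomorphism onto $\F_{p_i}^2$.
\end{itemize}
In both cases, $p_i^{d_0}\ll[G_{v_i}:P_i]\leq p_i^{d_0}\leq|P_i^{\ab}|$. Passing from $P_i$ to $Z_i\times P_i$ divides the index by $z$ and multiplies the order of the abelianization by $z$. Therefore $\rho_{G_{v_i}}(Z_i\times P_i)\geq z^2$.

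Let $H_t\subset K$ be the product subgroup with component $Z_i\times P_i$ at $v_i$ for $i\leq t$, and with component $G_v$ at every other place. Let $x_t$ be its index. Then
\[
|H_t^{\ab}|\geq z^{2t}x_t,\qquad\log x_t\sim d_0\,t\log t,\qquad\log(x_{t+1}/x_t)=O(\log t).
\]
Given a large $x$, choose $t$ with $x_t\leq x<x_{t+1}$. Then $t\sim\log x/(d_0\log\log x)$, and
\[
\log\ab(K,x)\geq\log x+2t\log z-O(\log\log x).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:final}
Suppose $\Gamma$ has the congruence subgroup property. Then the conclusions of Theorem~\ref{thm:adelic} hold with $\Gamma$ in place of $K$. In particular, $\ab(\Gamma,x)\asymp x$ if and only if $z=1$.
\end{theorem}

\begin{proof}
The assertions are unaffected if we multiply $x$ or $\ab(\Gamma,x)$ by a bounded factor. By Lemma~\ref{lem:basic}(i), we may therefore assume that $\Gamma$ is the group of $S$-integral points of $\bG$. This group is finitely generated, and by strong approximation its congruence completion is $K$ \cite[Chapters 5 and 7]{PR}. So its profinite completion lies in an exact sequence
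\[
1\to C\to\widehat\Gamma\to K\to1,
\]
in which $C$ is finite. By Lemma~\ref{lem:basic}(ii),
\[
\ab(K,x)\leq\ab(\widehat\Gamma,x)\leq|C|\cdot\ab(K,x).
\]
The map $\Lambda\mapsto\widehat\Lambda$ is an index-preserving bijection from the finite index subgroups of $\Gamma$ to the open subgroups of $\widehat\Gamma$. The finite group $\widehat\Lambda^{\ab}$ is the profinite completion of the finitely generated abelian group $\Lambda^{\ab}$, so the two are equal. Hence $\ab(\Gamma,x)=\ab(\widehat\Gamma,x)$, and Theorem~\ref{thm:adelic} applies.
\end{proof}

\end{document}
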